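\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\defis}{\stackrel{\it def}{=}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\tick}[1]{\langle #1\rangle}
\newcommand{\sig}{\,\hat{}\,}
\newcommand{\R}{\mathrel{R}}
\newcommand{\TT}{\mathit{TT}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\Ge}{\mathcal{G}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\ax}[1]{\textsc{(#1)}}

\title{Just Bisimilarity\\\Large A Fully Abstract Congruence with a Complete Axiomatisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Justness allows one to prove liveness properties without assuming fairness. However, it invalidates two basic tools of process-algebraic verification: branching bisimilarity, and the principle that guarded equations have unique solutions. This paper provides replacements for both, for CCS and its extension with signals. We define just bisimilarity, an equivalence that abstracts from internal actions. On CCS it is the coarsest congruence that respects barbs and all liveness properties expressible in terms of its own equivalence classes. Our main result is a sound and complete proof system for just bisimilarity on finite-state processes, including their parallel compositions. It rests on a new induction principle, which identifies the solution of a recursive specification by enclosing it between a slower and a faster version of one process.
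\end{abstract}

\section{Introduction}

A verification in process algebra usually shows that an implementation is equivalent to a specification. This takes an equivalence that ignores internal actions and is preserved by parallel composition. It also takes laws for calculating with that equivalence, among them an induction principle for infinite behaviour. The standard choices are branching bisimilarity \cite{GW96} and the \emph{recursive specification principle} (RSP), by which a guarded system of equations has at most one solution \cite{Mi84,BBK87}. For finite-state processes the resulting method is complete \cite{vG93}.

Liveness properties depend on which paths count as runs. Under \emph{justness} \cite{GH19,vG19}, a path does not count if it leaves all components of some enabled, non-blocking transition idle forever. Van Glabbeek \cite{vG19} formalised this criterion for CCS and its extensions. Neither of the standard choices above is compatible with it.

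\begin{example}\label{ex:rsp}
Let $A\defis a.A$ and $F\defis a.F+b.A$. The processes $A|b.\nil$ and $F$ are strongly bisimilar, and both solve the guarded equation $X=a.X+b.A$. Suppose the environment blocks nothing. Then every just path of $A|b.\nil$ contains $b$, whereas $F$ may choose $a$ forever. So an equivalence that respects justness must separate these processes. If it satisfies the expansion law, it cannot satisfy RSP.
\end{example}

\paragraph{The problem}
The research agenda of \cite{vG16,vG19b} asks for equivalences that respect liveness under justness, and for complete axiomatisations and induction principles to go with them. These are Tasks 2 and 4 of \cite{vG16}, and the former is also the closing question of \cite{vG19}. Structure preserving bisimilarity \cite{vG15} and enabling preserving bisimilarity \cite{GHW21} respect justness, but they refine strong bisimilarity and hence do not abstract from internal actions. For linear-time properties the coarsest precongruence is known to be Vogler's fair failure preorder \cite{Vo02,vG23}. We know of no corresponding result in branching time, and of no complete axiomatisation of any justness-preserving semantics for recursive processes.

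\paragraph{The equivalence}
\emph{Just bisimilarity}, written $\approx$, requires each just path to be matched by a just path through the same equivalence classes. It is a congruence for parallel composition, restriction and relabelling, and with the usual root condition for all operators (Theorem~\ref{thm:cong}). Although it is defined by matching infinite paths, it suffices to exhibit finite ones, each dealing with one pending transition (Theorem~\ref{thm:local}). On CCS it is the coarsest congruence that respects barbs and the liveness properties given by unions of its own classes (Theorem~\ref{thm:fa}). That characterisation does not assume any bisimulation property. These three results apply to infinite-state processes as well.

\paragraph{The proof system}
Following \cite{Vo02,CDV06}, we record justness by means of clock ticks. When ticks are treated as visible actions, the whole classical theory becomes sound again, including RSP and fair abstraction. It is not complete, because it separates processes whose clocks run at different rates. We add a law saying that a clock may be slowed down, a few laws about choice, and the rule
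\[
\frac{\vec x\lesssim E(\vec x)\qquad E(\vec y)\lesssim\vec y\qquad \vec x\approx\vec y}
     {\vec x\lesssim \fix\,E\lesssim\vec y}
\]
for guarded specifications $E$. Here $x\lesssim y$ means that $x$ is just bisimilar to $y$, and that $y$ can tick whenever $x$ can. RSP is the case $\vec x=\vec y$. Our main result, Theorem~\ref{thm:complete}, is that this system proves every true statement $P\approx Q$ about finite-state processes.

\paragraph{Reading guide}
Section~\ref{sec:ccs} recalls CCS with signals and its just paths. Section~\ref{sec:jb} defines just bisimilarity and proves that it is a congruence. Sections~\ref{sec:local} and~\ref{sec:fa} contain the local characterisation and the full abstraction result. Section~\ref{sec:clocks} introduces clocks, Section~\ref{sec:axioms} presents the proof system and shows its soundness, and Section~\ref{sec:complete} shows its completeness. Sections~\ref{sec:clocks}--\ref{sec:complete} do not depend on Sections~\ref{sec:local} and~\ref{sec:fa}. Section~\ref{sec:conclusion} discusses related work and what remains open.

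\section{CCS with signals, and its just paths}\label{sec:ccs}

We use CCS with signals \cite{DGH17}, as presented in \cite[Section 5.4]{vG19}. Signals make it possible to model mutual exclusion under justness; without them one obtains CCS.

The set $V$ of \emph{visible labels} consists of the \emph{handshake actions} $c$ and $\bar c$, the \emph{signal reads} $s$ and the \emph{emissions} $\bar s$, with $\bar{\bar a}=a$. The \emph{actions} $\alpha$ are $\tau$ and the visible labels other than emissions. Processes are given by
\[ P,Q ::= \nil ~\mid~ \alpha.P ~\mid~ P+Q ~\mid~ P\sig s ~\mid~ A ~\mid~ P|Q ~\mid~ P\backslash L ~\mid~ P[f]. \]
Each identifier $A$ has a defining equation in which all identifiers occur under a prefix. We abbreviate $\alpha.\nil$ to $\alpha$.

Actions obey the rules of CCS, and $P\sig s$ has the action transitions of $P$. The process $P\sig s$ emits $s$. Moreover, $P+Q$, $P\sig r$ and $A$ emit whatever their arguments, or the body of $A$, emit. An emission is a loop $P\ar{\bar s}P$. The \emph{static} operators $|$, $\backslash L$ and $[f]$ treat $s$ and $\bar s$ like any other pair of complementary labels. As in \cite{vG19}, transitions with different derivations are distinguished. A process $P$ has finitely many transitions $t$, and $I(P)$ denotes the set of their labels $\ell(t)$.

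Each process is built by static operators from \emph{components}, which are processes whose leading operator is not static. Components are identified by their positions. A transition \emph{involves} one or two components. It \emph{affects} those that contribute an action rather than an emission.

\begin{definition}\label{df:just}
A finite or infinite path $\pi$ \emph{neglects} a transition $t$, enabled in one of its states, if from that state onwards it affects no component involved in $t$. Let $N(\pi)$ be the set of labels of the transitions that $\pi$ neglects. For $B\subseteq V$, the path is \emph{$B$-just} if $N(\pi)\subseteq B$. It is \emph{complete} if $\tau\notin N(\pi)$.
\end{definition}

The set $B$ lists the labels that the environment may block; $\tau$ is never among them. Definition~\ref{df:just} is $B$-sigjustness from \cite[Section 12.1]{vG19}, stated in terms of static components, which is permitted by \cite[Sections 7.3 and 9]{vG19}. The $B$-justness of that paper is the case where $B$ contains all emissions. We allow emissions to occur in paths. Deleting them changes neither $N(\pi)$ nor the states visited.

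\begin{lemma}\label{lem:N}\leavevmode
\begin{enumerate}
\item[(a)] $N(\pi)=N(\pi')$ for each suffix $\pi'$ of $\pi$. If $\pi$ starts in $P$ and contains no actions, then $N(\pi)=I(P)$.
\item[(b)] If a path $\pi$ from $P|Q$ has projections $\pi_1$ and $\pi_2$, then
\[N(\pi)=N(\pi_1)\cup N(\pi_2)\cup\{\tau\mid \exists a\in V.~a\in N(\pi_1)\wedge\bar a\in N(\pi_2)\}.\]
Furthermore, $N(\pi\backslash L)=N(\pi)\setminus(L\cup\bar L)$ and $N(\pi[f])=f(N(\pi))$.
\item[(c)] Each finite path can be made complete by appending $\tau$-transitions only.
\end{enumerate}
\end{lemma}
\begin{proof}
While the components involved in $t$ are unaffected, they keep their form and position. So a transition with the same label and components stays enabled. This yields (a). It also shows that transitions neglected by $\pi_1$ and by $\pi_2$ are eventually enabled together, so (b) follows from the operational rules. For (c), apply \cite[Theorem 1]{vG19} with all actions except $\tau$ blocking. The extension constructed there uses non-blocking transitions only.
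\end{proof}

\section{Just bisimilarity}\label{sec:jb}

The next definition will be applied to two transition systems. It only requires that some labels are declared \emph{silent}, and that for each $B\subseteq V$ some paths are declared $B$-just, where adding or removing a finite prefix does not change whether a path is $B$-just. For now, $\tau$ is the only silent label.

\begin{definition}\label{df:jb}
Let $R$ be an equivalence on states, with classes $[p]$. A transition $p\ar{\alpha}p'$ is \emph{inert} if $\alpha$ is silent and $p\R p'$. Otherwise it yields the \emph{letter} $([p],\alpha,[p'])$, in which a silent $\alpha$ is written as $\tau$. The \emph{$R$-trace} of a path consists of the class of its first state and the sequence of its letters.

$R$ is a \emph{just bisimulation} if related states have
\begin{enumerate}
\item[(1)] the same $R$-traces of finite paths, and
\item[(2)] for each $B\subseteq V$, the same $R$-traces of $B$-just paths.
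\end{enumerate}
Write $p\approx q$ if some just bisimulation relates $p$ and $q$.
\end{definition}

Clause (1) by itself is the coloured-trace characterisation of branching bisimilarity \cite{GW96}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(a)] The relation $\approx$ is a just bisimulation.
\item[(b)] Let $R$ be the equivalence generated by $\approx$ and some further pairs. If these pairs satisfy (1) and (2) for $R$, then $R$ equals $\approx$.
\item[(c)] If a path of silent transitions leads from $p$ to $p'\approx p$, then all its states are just bisimilar.
\end{enumerate}
\end{lemma}
\begin{proof}
For $R\subseteq R'$, the $R'$-trace of a path is determined by its $R$-trace. So a pair satisfying (1) and (2) for $R$ also does so for $R'$. Moreover, the pairs satisfying (1) and (2) for $R'$ form an equivalence. Hence the equivalence generated by all just bisimulations is a just bisimulation, and so is $R$ in (b).

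For (c), apply (b) to the pairs $(p,q)$ with $q$ on the path. All transitions of the path become inert. For either kind of trace, those of $p'$ are thus included in those of $q$, and these in those of $p$, which equal those of $p'$.
\end{proof}

Following \cite{vG19}, a \emph{liveness property} is a set $\Ge$ of states. It holds for $P$ under $B$-justness if all $B$-just paths from $P$ meet $\Ge$. By (2), just bisimilar processes agree, for every $B$, on all liveness properties that are unions of $\approx$-classes. They also have the same sequences of visible labels on $B$-just paths.

\begin{theorem}\label{thm:cong}
Just bisimilarity is a congruence for parallel composition, restriction and relabelling.
\end{theorem}
\begin{proof}
Let $R$ consist of the identity and all pairs $(P_1|P_2,\,Q_1|Q_2)$ with $P_i\approx Q_i$. This is an equivalence. Let $\pi$ be a $B$-just path from $P_1|P_2$. By Lemma~\ref{lem:N}(b) its projections $\pi_i$ are complete. So $Q_i$ has an $N(\pi_i)$-just path $\pi_i'$ with the same $\approx$-trace as $\pi_i$.

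Merge $\pi_1'$ and $\pi_2'$ as follows. Their non-inert transitions are ordered and synchronised like the corresponding ones in $\pi$, each preceded by the inert transitions leading up to it. If $\pi'_i$ ends in a finite or infinite sequence of inert transitions, these are inserted alternately with the remaining transitions of the other side. The resulting path $\pi'$ has projections $\pi_i'$ and the same $R$-trace as $\pi$. The formula of Lemma~\ref{lem:N}(b) is monotone, so $N(\pi')\subseteq N(\pi)\subseteq B$. Finite paths are matched in the same way.

For restriction, relate $P\backslash L$ to $Q\backslash L$ when $P\approx Q$. If $\pi\backslash L$ is $B$-just then $\pi$ is complete. So $Q$ has an $N(\pi)$-just path $\pi'$ with the same $\approx$-trace, and $\pi'\backslash L$ is the required path. Finite paths and relabelling are treated likewise.
\end{proof}

The remaining operators need a root condition. Write $P\approx_r Q$ if $P$ and $Q$ emit the same signals, and each action transition of either is matched by an equally labelled transition of the other, with just bisimilar targets. Lemmas~\ref{lem:N}(a) and~\ref{lem:basic}(b) give ${\approx_r}\subseteq{\approx}$. By Theorem~\ref{thm:cong} and inspection of first transitions, $\approx_r$ is a congruence for prefixing, choice, signalling and the static operators. On CCS it satisfies the expansion law, so by Example~\ref{ex:rsp} it violates RSP.

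\section{A local characterisation}\label{sec:local}

A just path has to deal with infinitely many pending transitions. The following result allows us to consider them one at a time.

\begin{theorem}\label{thm:local}
An equivalence $R$ on processes that satisfies (1) is a just bisimulation iff the following holds.
\begin{itemize}
\item[$(*)$] Let $P\R Q$, let $\pi$ be a complete path from $P$, and let $t$ be a transition of $Q$ with $\ell(t)\notin N(\pi)$. Then some finite path from $Q$, whose $R$-trace is a prefix of that of $\pi$, affects a component involved in $t$.
\end{itemize}
\end{theorem}
\begin{proof}
``Only if'': By (2), $Q$ has an $N(\pi)$-just path with the trace of $\pi$. It does not neglect $t$, so a finite prefix of it will do.

``If'': Let $P\R Q$ and let $\pi$ be a $B$-just path from $P$. We build a path from $Q$ in stages, keeping its trace a prefix of that of $\pi$. Whenever a state is added, its transitions with labels outside $B$ are appended to a queue.

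At each stage, the rest of the trace is the trace of a suffix of $\pi$. This suffix is $B$-just and starts in a state related to the current state $Q'$. Remove the first transition $t$ from the queue, if there is one. If no component of $t$ has been affected since $t$ was queued, then $Q'$ has a transition with the same label and components. In that case use $(*)$ to extend the path so that one of them is affected. Next, if letters of the trace remain, use (1) to extend the path by one letter.

The limit of these paths has the trace of $\pi$. Each queued transition is eventually removed, so the limit is $B$-just.
\end{proof}

\section{Just bisimilarity is fully abstract}\label{sec:fa}

In this section the processes are either those of CCS, or those whose signals are \emph{local}, meaning that no reachable transition is labelled with a read or an emission. Both classes are closed under transitions, parallel composition and restriction. To have enough tests, we assume that there are uncountably many handshake names, and that each countable system of guarded equations is available as a definition. A process can ever perform only countably many labels, so fresh names always exist.

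Write $P\Rightarrow P'$ if $P$ reaches $P'$ by zero or more $\tau$-transitions. Say that $P$ has the \emph{barb} $a\in V$ if $P\Rightarrow P'$ for some $P'$ with $a\in I(P')$ \cite{MS92}. A \emph{closed run} is a complete path consisting of $\tau$-transitions. It models a run without interaction with an environment.

\begin{definition}\label{df:adequate}
An equivalence $R$ is \emph{adequate} if
\begin{enumerate}
\item[(i)] it is a congruence for parallel composition and restriction,
\item[(ii)] related processes have the same barbs, and
\item[(iii)] if $P\R Q$, $\Ge$ is a union of $R$-classes, and all closed runs of $P$ meet $\Ge$, then so do all closed runs of $Q$.
\end{enumerate}
\end{definition}

We use (iii) in its contrapositive form: if a process has a closed run inside a union $\He$ of $R$-classes, then so has each related process.

\begin{theorem}\label{thm:fa}
Just bisimilarity is the coarsest adequate equivalence.
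\end{theorem}
\begin{proof}
It is adequate by Theorem~\ref{thm:cong} and Definition~\ref{df:jb}. Let $R$ be adequate. The equivalence generated by two adequate equivalences is adequate, since a union of its classes is a union of classes of either. So we may assume ${\approx}\subseteq R$.

\medskip\noindent\emph{Step 1: if $P\R Q$ and $P\Rightarrow P'$, then $Q\Rightarrow Q'$ for some $Q'\R P'$.}
Take $u,v$ fresh, $U_0:=u+\tau.U_1$ and $U_1:=v+\tau$. Let $\He$ contain the processes with barb $u$, those without barb $v$, and those related to $P'|U_1$. By Lemma~\ref{lem:N}(c), the path $P|U_0\Rightarrow P'|U_0\ar\tau P'|U_1\ar\tau P'|\nil$ extends to a closed run, and this run stays inside $\He$. So $Q|U_0$ has a closed run inside $\He$.

Being complete, that run reaches a state $Q'|U_1$ with $Q\Rightarrow Q'$. This state has barb $v$ but not $u$, so it is related to $P'|U_1$. For all $S$ that cannot use $v$ one has $(S|U_1)\backslash\{v\}\approx(S|\nil)\backslash\{v\}\approx S$, by Lemmas~\ref{lem:N}(b) and~\ref{lem:basic}(b). Restricting $v$ therefore gives $Q'\R P'$.

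\medskip\noindent\emph{Step 2: collapsing cycles.}
Write $P\succeq Q$ if $P\Rightarrow P'\R Q$ for some $P'$. By Step 1 this is a preorder. Its kernel $R'$ contains $R$ and clearly satisfies (i) and (ii).

For (iii), let $P\mathrel{R'}Q$, and let $P$ have a closed run inside a union $\He$ of $R'$-classes. Take $Q\Rightarrow Q'\R P$. Each state $Z$ on this path satisfies $Q\succeq Z\succeq P\succeq Q$, and thus lies in $\He$. By adequacy of $R$, the path can be continued by a closed run of $Q'$ inside $\He$.

So $R'$ is adequate, and it induces the same preorder $\succeq$. Replacing $R$ by $R'$, we may assume that $P\succeq Q\succeq P$ implies $P\R Q$.

\medskip\noindent\emph{Step 3: matching a path.}
Let $P\R Q$, let $\pi=P_0\ar{\alpha_1}P_1\ar{\alpha_2}\cdots$ be a complete path from $P$, and let $a\notin N(\pi)$ be a handshake action. We show that $Q$ has a complete path $\pi'$ with the same $R$-trace and with $a\notin N(\pi')$.

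Take fresh names $w,k_0,k_1,\dots$, put $\bar\tau:=\tau$, and define
\[ W:=w+\bar a,\qquad T_{2i}\defis k_{2i}+\tau.T_{2i+1},\qquad T_{2i+1}\defis k_{2i+1}+\tau.\nil+\bar\alpha_{i+1}.T_{2i+2}, \]
except that $T_{2i}\defis k_{2i}$ if $P_i$ is the last state of $\pi$. Call $P_i$ \emph{allowed} at stages $2i$ and $2i+1$. If $\alpha_{i+1}=\tau$, then also $P_{i+1}$ is allowed at stage $2i+1$. Let $\He$ be the union of the $R$-classes of the processes $(S|T_n)|W$ with $S$ allowed at stage $n$.

Running $\pi$ alongside $T_0,T_1,\dots$ gives a path of $\tau$-transitions inside $\He$. It is complete by Lemma~\ref{lem:N}(b), because $a\notin N(\pi)$. So $(Q|T_0)|W$ has a closed run inside $\He$ as well. Let $\pi'$ be its projection on $Q$.

Each process in $\He$ has the barb $w$ and some barb $k_n$, and the least such $n$ is its stage. Hence each state of this run has the form $(Q'|T_n)|W$, and is related to some $(S|T_n)|W$ with $S$ allowed at stage $n$.

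We claim that then $Q'\R S$. Put both processes in parallel with $\bar k_n|\bar w$. After two handshakes, the one containing $S$ becomes just bisimilar to $S$, and lacks the barbs $\bar k_n$ and $\bar w$. By Step 1, the other reaches a related process. It must have made both handshakes, so $T_n$ and $W$ did nothing else. Thus it is just bisimilar to some $Q''$ with $Q'\Rightarrow Q''$. This shows $Q'\succeq S$. By symmetry and Step 2, $Q'\R S$.

Every $T_n$ except a final one enables $\tau$, so the run passes through all stages. Since $W$ never moves, $\pi'$ performs visible actions exactly when the tester performs a visible $\bar\alpha_{i+1}$. During a stage with one allowed process, $\pi'$ stays in the class of that process. During a stage $2i+1$ with $\alpha_{i+1}=\tau$, it goes from $[P_i]$ to $[P_{i+1}]$ and visits no other class. If these classes differ it cannot move back, by Step 2. So $\pi'$ has the $R$-trace of $\pi$. Finally, Lemma~\ref{lem:N}(b) gives $\tau\notin N(\pi')$, and also $a\notin N(\pi')$, since $W$ keeps offering $\bar a$.

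\medskip
Step 3, with $a$ fresh, and Lemma~\ref{lem:N}(c) show that $R$ satisfies (1). For $(*)$, take $a:=\ell(t)$, or $a$ fresh if $\ell(t)=\tau$. Then $\pi'$ does not neglect $t$. By Theorem~\ref{thm:local}, $R\subseteq{\approx}$.
\end{proof}

\section{Recording justness by clocks}\label{sec:clocks}

From here on $V$ is finite. For finite-state processes this is no restriction. Only finitely many labels occur in the derivations of their reachable transitions, and all sets below can be cut down to these labels and their complements.

A \emph{clocked process} is a process in which some components are underlined. An underlined component has not been affected since the last tick. Actions and emissions proceed as before, and a component loses its underlining when it is affected. In addition, there is a \emph{tick} $\tick B$ for each $B\subseteq V$, governed by Table~\ref{tab:ticks}. These rules adapt the treatment of urgency in \cite{Vo02,CDV06,CDV09} to the coinductive characterisation of justness in \cite[Section 12]{vG19}.

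\begin{table}[ht]
\caption{Ticks of clocked processes, with $S$ a component}\label{tab:ticks}
\[\boxed{\begin{array}{c}
S\ar{\tick B}\underline S
\qquad\quad
\dfrac{I(S)\subseteq B}{\underline S\ar{\tick B}\underline S}
\qquad\quad
\dfrac{x\ar{\tick C}x'\quad y\ar{\tick D}y'}{x|y\ar{\tick B}x'|y'}~~(C\cup D\subseteq B,~C\cap\bar D=\emptyset)
\\[4ex]
\dfrac{x\ar{\tick{B\cup L\cup\bar L}}x'}{x\backslash L\ar{\tick B}x'\backslash L}
\qquad\qquad
\dfrac{x\ar{\tick{f^{-1}(B)}}x'}{x[f]\ar{\tick B}x'[f]}
\end{array}}\]
\end{table}

\begin{definition}\label{df:clocked}
In a transition system with ticks, the silent labels are $\tau$ and the ticks. A path is \emph{$B$-just} if it contains the tick $\tick B$ infinitely often.
\end{definition}

Definition~\ref{df:jb} and Lemma~\ref{lem:basic} now apply to such systems.

\begin{theorem}\label{thm:clock}
Two processes are just bisimilar iff they are just bisimilar as clocked processes.
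\end{theorem}
\begin{proof}
Let $U(x)$ be the set of labels of those actions and emissions of $x$ that involve underlined components only. It obeys the equations of Lemma~\ref{lem:N}(b). By induction on the static structure of $x$ it follows that $x$ can perform $\tick B$ iff $U(x)\subseteq B$. The only effect of a tick is to underline all components.

Let $P$ be $x$ without its underlining. Erasing ticks and underlining maps the finite paths from $x$ onto those from $P$. We show the same for $B$-just paths.

Suppose the erasure of a clocked path neglects a transition with a label outside $B$. After the next tick, the components of that transition remain underlined forever, so $\tick B$ cannot occur again. Hence $B$-just clocked paths have $B$-just erasures.

Conversely, let $\pi$ be a $B$-just path from $P$. Follow it from $x$, for at least one transition if any is left, until each currently underlined component that will ever be affected has been affected. A transition involving only underlined components is now neglected by $\pi$, so $\tick B$ is possible. Perform it and repeat. This yields a $B$-just clocked path with erasure $\pi$.

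So on the disjoint union of the two transition systems, having the same erasure is a just bisimulation. A just bisimulation on either system extends to the union by the identity, and one on the union restricts to either system. The theorem follows.
\end{proof}

\section{A proof system}\label{sec:axioms}

Let $\alpha$ now range over $V$, $\tau$ and the ticks. \emph{Terms} are built from finite-state clocked processes by the following auxiliary constructs.
\begin{itemize}
\item The \emph{prefix} $\alpha\cdot x$ has the single transition $\alpha\cdot x\ar\alpha x$. A finite \emph{sum} $x_1\oplus\cdots\oplus x_n$, with $n\geq 0$, has the transitions of its summands. Unlike their CCS counterparts, these operators add no ticks.
\item A \emph{specification} $E$ is a finite set of equations $X=\bigoplus_i\alpha_i\cdot Y_i$, one for each of its variables. It is \emph{guarded} if its $\tau$-summands form no cycle. The constant $\fix_X E$ has the transitions $\fix_X E\ar{\alpha_i}\fix_{Y_i}E$. For a family $\vec x$ of terms indexed by the variables, $E_X(\vec x):=\bigoplus_i\alpha_i\cdot x_{Y_i}$.
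\item The \emph{divider} $\sigma^k_m(x)$, for $k\geq1$, slows down the clock of $x$ by a factor $k$. It has a counter $m(B)\in\{0,\dots,k\}$ for each $B$, and its rules are
\[
\frac{x\ar\alpha x'\quad \alpha\text{ not a tick}}{\sigma^k_m(x)\ar\alpha\sigma^k_m(x')}\qquad
\frac{x\ar{\tick B}x'}{\sigma^k_m(x)\ar\tau\sigma^k_{m+B}(x')}\qquad
\frac{m(B)=k}{\sigma^k_m(x)\ar{\tick B}\sigma^k_0(x)}\,.
\]
Here $m+B$ raises $m(B)$ by one unless it equals $k$. A subscript $0$ or $1$ means that all counters have that value.
\end{itemize}
Every term has finitely many reachable states. Conversely, each finite transition system is given by a specification, so its states can be regarded as terms.

The \emph{timed $R$-trace} of a path is defined like its $R$-trace, but with ticks counted as visible labels. Let $\TT_R(x)$ be the set of timed $R$-traces of the finite paths from $x$.

\begin{definition}
Write $x\lesssim y$ if $\TT_\approx(x)\subseteq\TT_\approx(y)$.
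\end{definition}

A trace records the class of its first state, so $x\lesssim y$ implies $x\approx y$.

Write $x\sim_b y$ for ordinary branching bisimilarity, which ignores divergence, with ticks counted as visible labels. We take its proof theory as given. Expansion and Milner's system for strong bisimilarity \cite{Mi84} convert each term into a sequential one, and for those \cite{vG93} provides a sound and complete axiomatisation of rooted branching bisimilarity. This covers $\sim_b$, since $x\sim_b y$ iff $\tau\cdot x$ and $\tau\cdot y$ are rooted branching bisimilar.

Table~\ref{tab:axioms} imports this theory through \ax{Br} and lists what we add to it. Derivability is denoted by $\vdash$.

\begin{table}[ht]
\caption{The proof system}\label{tab:axioms}
\[\boxed{\begin{array}{ll}
\ax{Br} & x\lesssim y \quad\text{whenever } x\sim_b y\\[.7ex]
\ax{Ord} & \lesssim\text{ is transitive, and }\approx\text{ is an equivalence containing }\lesssim\\[.7ex]
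\ax{Pre} & x\bowtie y ~\Longrightarrow~ \alpha\cdot x\oplus z\bowtie\alpha\cdot y\oplus z\qquad\text{for }{\bowtie}\in\{\lesssim,\approx\}\\[.7ex]
\ax{Sub} & x\approx x\oplus y ~\Longrightarrow~ x\lesssim x\oplus y\\[.7ex]
\ax{Join} & x\lesssim z,~y\lesssim z ~\Longrightarrow~ x\oplus y\lesssim z\\[.7ex]
\ax{Dist} & x\approx y ~\Longrightarrow~ \alpha\cdot(x\oplus y)\oplus z\lesssim\alpha\cdot x\oplus\alpha\cdot y\oplus z\\[.7ex]
\ax{Speed} & x\approx\sigma^k_m(x)\\[1.5ex]
\ax{Squeeze} & \dfrac{x_Y\lesssim E_Y(\vec x),\quad E_Y(\vec y)\lesssim y_Y,\quad x_Y\approx y_Y\quad\text{for all }Y}{x_X\lesssim\fix_X E\lesssim y_X}\quad(E\text{ guarded})
\end{array}}\]
\end{table}

\begin{example}
Let $\Omega\defis\tau.\Omega$. The clocked processes $\Omega$, $\underline\Omega$, $\nil$ and $\underline\nil$ are all related by $\sim_b$, so $\vdash\Omega\approx\nil$. By Theorem~\ref{thm:cong}, a diverging parallel component can therefore be removed. On the other hand, $J\defis\tau.J+b$ is not equated with $b$. It can tick $\tick\emptyset$ repeatedly without performing $b$, and this remains so after its $\tau$-loop has been abstracted away.

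With $A\defis a.A$ one has $A|A\approx A$. But $A|A$ needs two actions between ticks $\tick\emptyset$, whereas $A$ needs one. So \ax{Br} alone is not complete.
\end{example}

\begin{theorem}\label{thm:sound}
The proof system is sound.
\end{theorem}
\begin{proof}
Terms related by $\sim_b$ can match each other's finite and infinite timed $\sim_b$-traces. So $\sim_b$ is a just bisimulation, and \ax{Br} follows. \ax{Ord} is clear.

Let $x\approx y$. Lemma~\ref{lem:basic}(b), applied to one pair at a time, gives $\alpha\cdot x\oplus z\approx\alpha\cdot y\oplus z$ and $x\oplus y\approx x$. Hence, in each of \ax{Pre}, \ax{Sub}, \ax{Join} and \ax{Dist}, the two sides of the conclusion are just bisimilar. The inclusion of timed traces then follows by inspecting the first one or two transitions of a path.

For \ax{Speed}, apply Lemma~\ref{lem:basic}(b) to all pairs $(x,\sigma^k_m(x))$. A path from $\sigma^k_m(x)$ projects to a path from $x$ with the same trace. Between two of its ticks $\tick B$ the projection has at least one, so $B$-justness is preserved. Conversely, a $B$-just path from $x$ lifts to a $B$-just path by letting the divider perform $\tick B$ whenever it can, and no other tick. Finite paths lift as well.

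For \ax{Squeeze}, let $R$ be generated by $\approx$ and the pairs $(x_X,\fix_X E)$. Then $x_X$, $y_X$, $E_X(\vec x)$, $E_X(\vec y)$ and $\fix_X E$ are all related by $R$. We claim that
\begin{equation}\label{eq:sandwich}\tag{$\dagger$}
\TT_R(x_X)\subseteq\TT_R(\fix_X E)\subseteq\TT_R(y_X).
\end{equation}
The second inclusion follows by induction on the length of a path. If the path starts with $\fix_X E\ar\alpha\fix_Y E$, its remainder is matched by $y_Y$. So the whole path is matched by $E_X(\vec y)$, and hence by $y_X$.

For the first inclusion we use induction on the length of the trace and, within that, on the length of the longest sequence of $\tau$-summands starting from $X$. A nonempty trace of $x_X$ is the trace of a path $E_X(\vec x)\ar\alpha x_Y\cdots$. If the first transition is an inert $\tau$, the second measure decreases. Otherwise the first does. In both cases $\fix_Y E$ matches the remainder, so $\fix_X E$ matches the trace.

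Since terms are finite-state, K\"onig's lemma extends (\ref{eq:sandwich}) to infinite timed traces. A $B$-just path has an infinite timed trace, and this trace shows that it is $B$-just. So the $R$-traces of the $B$-just paths of $\fix_X E$ include those of $x_X$ and are included in those of $y_X$. The latter two sets coincide, as $x_X\approx y_X$. The same holds for finite paths. By Lemma~\ref{lem:basic}(b), $R$ equals $\approx$, and (\ref{eq:sandwich}) is the conclusion of the rule.
\end{proof}

\section{The proof system is complete}\label{sec:complete}

Given two just bisimilar terms, we construct a term from a deterministic automaton and prove both equivalent to it. The difficulty is that \ax{Sub} and \ax{Dist} apply only to terms already \emph{proved} equivalent. We overcome this by enclosing the given terms between divided versions of the new term, which are equivalent by \ax{Speed}. Below, \ax{Ord} and rearrangements of sums by \ax{Br} are used without mention.

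\subsection{Deriving inclusions of timed traces}

\begin{lemma}\label{lem:derived}\leavevmode
\begin{enumerate}
\item[(a)] If $\vdash x\approx y$ and $x\oplus y\sim_b y$, then $\vdash x\lesssim y$.
\item[(b)] If $\vdash x\approx y$, then $\vdash x\oplus y\approx x$.
\item[(c)] $\vdash\tick B\cdot x\oplus z\approx\tau\cdot x\oplus z$. In particular, $\vdash\tick B\cdot x\approx x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\vdash x\approx x\oplus y$, so $\vdash x\lesssim x\oplus y\lesssim y$ by \ax{Sub} and \ax{Br}.

(b) Let $z:=\tau\cdot x\oplus\tau\cdot y$. Then $\vdash z\approx\tau\cdot x\oplus\tau\cdot x\approx x$ by \ax{Pre} and \ax{Br}. By \ax{Sub}, $\vdash x\lesssim\tau\cdot x\lesssim z$, and likewise $\vdash y\lesssim z$. Now apply \ax{Join}.

(c) Apply $\sigma^1_0$ to both sides. Up to $\sim_b$ the results are $\tau\cdot\sigma^1_{0+B}(x)\oplus\sigma^1_0(z)$ and $\tau\cdot\sigma^1_0(x)\oplus\sigma^1_0(z)$. Now use \ax{Speed} and \ax{Pre}.
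\end{proof}

A \emph{graph} is a finite set of terms that is closed under transitions. A \emph{colouring} $c$ assigns a term $c(x)$ to each of its members $x$. We write $\TT_c$ for timed traces with respect to equality of colours. A graph is \emph{settled} if $\vdash x\approx c(x)$ for all its members. A \emph{support} of a graph $H$ is a family of terms $(x_h)_{h\in H}$ with
\[\vdash x_h\approx c(h)\qquad\text{and}\qquad\vdash x_h\lesssim\bigoplus\nolimits_{h\ar\alpha h'}\alpha\cdot x_{h'}\,.\]
A settled graph is supported by $x_h:=h$.

\begin{lemma}\label{lem:incl}
Let $H$ and $S$ be graphs with a common colouring $c$. Suppose that $S$ is settled, and that $H$ has a support and no $\tau$-cycles. If $h_0\in H$, $s_0\in S$ and $\TT_c(h_0)\subseteq\TT_c(s_0)$, then $\vdash h_0\lesssim s_0$.
\end{lemma}
\begin{proof}
Let $M$ range over the nonempty subsets of $S$ whose members have the same colour. By Lemma~\ref{lem:derived}(b), $\bigoplus M$ is provably equivalent to that colour. Let $M^*$ be the closure of $M$ under colour-preserving $\tau$-transitions. Lemma~\ref{lem:derived}(a) gives $\vdash s\lesssim\bigoplus M$ for $s\in M$, and $\vdash s'\lesssim\tau\cdot s'\lesssim s$ for each colour-preserving $s\ar\tau s'$. So by \ax{Join}
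\begin{equation}\label{eq:closure}\tag{$\ddagger$}
\vdash\textstyle\bigoplus M^*\lesssim\bigoplus M.
\end{equation}

We define a specification $E$. Its variables are the pairs $(h,M)$ with $M=M^*$ and $\TT_c(h)\subseteq\bigcup_{s\in M}\TT_c(s)$. The equation for $(h,M)$ has a summand $\alpha\cdot(h',M')$ for each transition $h\ar\alpha h'$. If this is a colour-preserving $\tau$-transition, then $M':=M$. Otherwise $M':=K^*$, where $K$ is the set of $\alpha$-successors of members of $M$ that have colour $c(h')$. In both cases $(h',M')$ is again a variable. The specification is guarded, and $\fix_{(h,M)}E\sim_b h$.

We apply \ax{Squeeze} with $x_{(h,M)}:=x_h$ and $y_{(h,M)}:=\bigoplus M$. The first and third premises hold by assumption. For the second, (\ref{eq:closure}), \ax{Pre} and \ax{Dist} give $\vdash E_{(h,M)}(\vec y)\lesssim v$, where each summand of $v$ is either $\tau\cdot\bigoplus M$ or a term $\alpha\cdot s'$ with $\bigoplus M\ar\alpha s'$. Hence $v\oplus\bigoplus M\sim_b\bigoplus M$. Moreover,
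\[\vdash v\approx E_{(h,M)}(\vec y)\approx E_{(h,M)}(\vec x)\approx x_h\approx\textstyle\bigoplus M.\]
So $\vdash v\lesssim\bigoplus M$ by Lemma~\ref{lem:derived}(a), which yields the second premise.

The conclusion for the variable $(h_0,\{s_0\}^*)$, together with (\ref{eq:closure}), gives $\vdash h_0\lesssim s_0$.
\end{proof}

\subsection{Equivalent terms differ in speed by a bounded factor}

Fix terms $p_1\approx p_2$, and let $G$ be the graph of terms reachable from them. From now on, classes and letters are those of $\approx$ on $G$. A \emph{word} from a class $C$ is a finite sequence of letters, the first starting in $C$ and each further one starting where its predecessor ends. By Clause (1) of Definition~\ref{df:jb}, each word from $C$ is the trace of a finite path from each $p\in C$.

\begin{definition}
A word $w$ from $C$ is \emph{$B$-good} if each $p\in C$ has a finite path with trace $w$ that contains the tick $\tick B$.
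\end{definition}

The empty word from $C$ may be $B$-good. A word with a $B$-good factor, empty or not, is itself $B$-good. The $B$-good words from $C$ form a regular language, being a finite intersection of regular languages.

\begin{lemma}\label{lem:bound}
There is a $k\geq1$ such that, for all $B$, each finite path in $G$ with at least $k$ ticks $\tick B$ has a $B$-good trace.
\end{lemma}
\begin{proof}
For each $B$ and $C$, take a deterministic automaton for the $B$-good words from $C$. Let $n$ bound their sizes, and let $k>n\,|G|$.

Suppose a path from $C$ has $k$ ticks $\tick B$, but its trace is not $B$-good. Then the automaton visits no accepting state while reading this trace. Two of the ticks are followed by the same state of $G$ and the same state of the automaton. Repeating the segment between them forever yields a $B$-just path $\pi$ whose trace has no $B$-good prefix.

Each $q\in C$ has a $B$-just path with the trace of $\pi$. Cut it off after its first $\tick B$. The trace of what remains is a prefix $w_q$ of the trace of $\pi$. The longest of the finitely many $w_q$ is $B$-good, a contradiction.
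\end{proof}

Fix such a $k$. A timed trace of a divider has the form $w_1\tick{B_1}\cdots w_n\tick{B_n}w_{n+1}$, with words $w_i$. For $\sigma^k_0(p)$ with $p\in G$, Lemma~\ref{lem:bound} says that $w_i$ is $B_i$-good for each $i\leq n$. Any term in the class of $p$ can therefore follow these words and tick $\tick{B_i}$ during $w_i$. Together with \ax{Speed} this proves the following.

\begin{corollary}\label{cor:speed}
For terms $x$ and $y$ one has $x\approx y$ iff $\sigma^k_0(x)\lesssim\sigma^1_0(y)$ for some $k$.
\end{corollary}

Cut a word from the class of $p_1$ into \emph{$B$-blocks}, by repeatedly removing its shortest nonempty $B$-good prefix. A deterministic finite automaton can determine, for all $B$ at once, which letters end a $B$-block. Take such an automaton, with initial state $d_0$ and all states reachable, in which each state $d$ also records the current class $C(d)$. Write $dw$ for the state reached from $d$ by the word $w$.

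We turn the states into terms by the equations
\[ d~=\bigoplus_{\lambda=(C(d),\alpha,C')}\alpha\cdot\tick{B_1}\cdots\tick{B_r}\cdot d\lambda~~\oplus\bigoplus_{B\in\mathcal{B}(d)}\tick B\cdot d\,. \]
Here $B_1,\dots,B_r$ are the distinct sets $B$ for which the letter $\lambda$, read in $d$, ends a $B$-block. The set $\mathcal{B}(d)$ contains those $B$ for which the empty word from $C(d)$ is $B$-good; we call the corresponding summands \emph{loops}. With extra variables for the intermediate states this is a specification. Let $D$ be its graph.

Give $d$ the colour $d$, and give the intermediate states leading to $d\lambda$ the colour $d\lambda$. By Lemma~\ref{lem:derived}(c), $D$ is settled.

\subsection{Enclosing the given terms}

Let $S$ be the graph of all $\sigma^j_m(e)$ with $e\in D$ and $j\in\{1,k+2\}$, coloured like $e$. It is settled, by \ax{Speed}. It contains a slow and a fast version of each $d$:
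\[ l_d:=\sigma^{k+2}_1(d)\qquad\text{and}\qquad u_d:=\sigma^1_1(d). \]

Let $H$ be the graph with states $(\sigma^k_m(p),d)$ for $p\in C(d)$, coloured by $d$. Its transitions are those of the first coordinate. The second coordinate changes to $d\lambda$ when the underlying transition of $p$ yields the letter $\lambda$, and is unchanged otherwise. Thus $(\sigma^k_m(p),d)\sim_b\sigma^k_m(p)$.

In both graphs, each transition either is silent and preserves the colour, or performs a letter $\lambda$ and leads from a colour $d$ to $d\lambda$. Ticks are of the first kind. A letter with label $\tau$ changes the class, and hence the colour. So we can write timed traces in $\TT_c$ as sequences of letters and ticks.

No $\tau$-cycle in $H$ or $S$ changes the colour. Otherwise a nonempty word of $\tau$-letters would lead from a class to itself, contradicting Lemma~\ref{lem:basic}(c). In both graphs we now merge the states that lie on a common $\tau$-cycle, and delete $\tau$-loops. This preserves colours and timed traces, and it preserves each state up to $\sim_b$. We keep the old names, and thus may assume that $H$ and $S$ have no $\tau$-cycles.

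\begin{lemma}\label{lem:traces}
Let $h\in H$ have colour $d$, let $p\in C(d)$, and let $w$ be a word from $C(d)$.
\begin{enumerate}
\item[(a)] $w\in\TT_c(h)$.
\item[(b)] $\TT_c(\sigma^k_0(p),d)\subseteq\TT_c(\sigma^1_0(d))$.
\item[(c)] If $w\tick B\theta\in\TT_c(l_d)$, then $w\tick B\in\TT_c(h)$ and $\theta\in\TT_c(l_{dw})$.
\item[(d)] If $\theta\in\TT_c(l_{dw})$, then $w\theta$ and $w\tick B\theta$ are in $\TT_c(u_d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue in the graphs before merging.

(a) Each term in $C(d)$ can perform $w$, and the divider hides its ticks.

(b) Consider a trace $w_1\tick{B_1}\cdots w_n\tick{B_n}w_{n+1}$ on the left. For $i\leq n$ the word $w_i$ is $B_i$-good. If it is empty, $D$ has a loop $\tick{B_i}$ at that point. Otherwise one of its letters ends a $B_i$-block, because the unfinished block followed by $w_i$ is $B_i$-good. In either case $D$ can tick $\tick{B_i}$ while performing $w_i$, which enables that tick of the divider.

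(c) Before the first tick of $l_d$, the graph $D$ has ticked $\tick B$ at least $k+1$ times. If one of these ticks is a loop, then $w$ passes through a class from which the empty word is $B$-good. Otherwise $k+1$ letters of $w$ end $B$-blocks, so $w$ contains $k$ entire $B$-blocks. In both cases each term in $C(d)$ has a path with trace $w$ and at least $k$ ticks $\tick B$. Hence $w\tick B\in\TT_c(h)$.

After its first tick, $l_d$ is in a state $\sigma^{k+2}_0(e)$ with $e$ of colour $dw$. Before any further letter or tick, it must pass to $\sigma^{k+2}_m(dw)$ with all counters at most $1$. Raising counters loses no timed traces, so $\theta\in\TT_c(l_{dw})$.

(d) The term $u_d$ can perform $w$ and reach $u_{dw}$, and then tick $\tick B$ and reach $\sigma^1_0(dw)$. Both these terms can imitate $l_{dw}$, since $l_{dw}$ needs at least one new hidden tick $\tick{B'}$ for each tick $\tick{B'}$ of its own.
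\end{proof}

\begin{lemma}\label{lem:step}
For each $h\in H$ one has $\vdash\bigoplus_{h\ar\alpha h'}\alpha\cdot c(h')\approx c(h)$.
\end{lemma}
\begin{proof}
Let $d:=c(h)$. By Lemma~\ref{lem:derived}(c) and \ax{Pre}, each summand stemming from a letter can be replaced by the corresponding summand in the equation for $d$. Each other summand can be replaced by $\tau\cdot d$.

If $\tau\cdot d$ occurs, the resulting sum is branching bisimilar to $d$. Otherwise $h$ has no silent colour-preserving transition. By Lemma~\ref{lem:traces}(a), it then has a transition for each letter from $C(d)$. Moreover, $d$ has no loop, for a loop would give $\tick B\in\TT_c(l_d)$, and thus $\tick B\in\TT_c(h)$ by Lemma~\ref{lem:traces}(c). So again the sum is branching bisimilar to $d$.
\end{proof}

\begin{lemma}\label{lem:support}
The graph $H$ has a support.
\end{lemma}
\begin{proof}
Extend the specification of $S$, for each $h\in H$, with the equations
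\[
T_h~=~\tau\cdot l_{c(h)}~\oplus\bigoplus_{\substack{h\ar\alpha h'\\ \alpha\text{ not a tick}}}\alpha\cdot T_{h'}~\oplus\bigoplus_{h\ar{\tick B}h'}\tick B\cdot l_{c(h)}\,,
\qquad\quad
T'_h~=\bigoplus_{h\ar\alpha h'}\alpha\cdot T_{h'}\,.
\]
Both terms get the colour $c(h)$. So $T_h$ follows $h$ at most until the first tick, and then continues as the slow version of the current colour. The graph $H':=S\cup\{T_h\mid h\in H\}$ has no $\tau$-cycles. We show that $(T_h)_{h\in H}$ is a support of $H$.

First we prove $\vdash T_h\approx c(h)$. Put $x_s:=s$ for $s\in S$, and $x_{T_h}:=l_{c(h)}$. This is a support of $H'$. Indeed, let $d:=c(h)$ and $v:=\bigoplus_{h\ar\alpha h'}\alpha\cdot l_{c(h')}$. Then $\vdash v\approx d\approx\tau\cdot l_d$ by Lemma~\ref{lem:step}. So Lemma~\ref{lem:derived}(b) and \ax{Sub} give $\vdash l_d\lesssim\tau\cdot l_d\oplus v$, as required. By Lemma~\ref{lem:traces}(d), $\TT_c(T_h)\subseteq\TT_c(u_d)$. Lemma~\ref{lem:incl}, applied to $H'$ and $S$, now yields $\vdash T_h\lesssim u_d\approx d$.

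So $H'$ is settled. By Lemma~\ref{lem:step}, so is $H'':=H'\cup\{T'_h\mid h\in H\}$.

It remains to prove $\vdash T_h\lesssim T'_h$. By Lemma~\ref{lem:incl}, applied to $H'$ and $H''$, it suffices that $\TT_c(T_h)\subseteq\TT_c(T'_h)$. A summand $\alpha\cdot T_{h'}$ of $T_h$ also occurs in $T'_h$. A summand $\tick B\cdot l_d$ is matched by $T'_h\ar{\tick B}T_{h'}\ar\tau l_d$. This leaves the timed traces of $l_d$.

Such a trace without ticks is a trace of $h$ by Lemma~\ref{lem:traces}(a), and $T'_h$ can copy the corresponding path. For a trace $w\tick B\theta$ with $w$ a word, Lemma~\ref{lem:traces}(c) provides a path from $h$ with trace $w\tick B$, which we may take to end with the tick. Copying it from $T'_h$ leads to $l_{dw}$, possibly after one more $\tau$-transition. From there $\theta$ can be performed, again by Lemma~\ref{lem:traces}(c).
\end{proof}

\begin{theorem}\label{thm:complete}
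For all terms $p_1$ and $p_2$, and in particular for all finite-state processes of CCS with signals, $p_1\approx p_2$ iff $\vdash p_1\approx p_2$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:clock}, the statement for processes follows from the one for terms. ``If'' is Theorem~\ref{thm:sound}.

``Only if'': Construct $k$, $d_0$, $H$ and $S$ as above. By Lemmas~\ref{lem:support} and~\ref{lem:traces}(b), Lemma~\ref{lem:incl} applies to $H$ and $S$. With \ax{Speed} and \ax{Br} we obtain, for $i=1,2$,
\[\vdash~p_i~\approx~\sigma^k_0(p_i)~\approx~(\sigma^k_0(p_i),d_0)~\lesssim~\sigma^1_0(d_0).\]
The last term does not depend on $i$. Hence $\vdash p_1\approx p_2$.
\end{proof}

The rooted equivalence $\approx_r$ reduces to $\approx$ by comparing finitely many first transitions. Both are decidable on finite-state processes: there are finitely many equivalences $R$ on the reachable clocked states, and for each of them Clauses (1) and (2) are equalities of regular and $\omega$-regular languages.

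No effective proof system is complete for all CCS processes with finitely many defining equations. By Lemma~\ref{lem:N}(c), $P\approx\nil$ holds iff $P$ can never perform a visible action. Since CCS can simulate Turing machines, this property is not recursively enumerable.

\section{Conclusion}\label{sec:conclusion}

Just bisimilarity can play the role under justness that branching bisimilarity plays in the classical theory. It abstracts from internal actions, it is the coarsest adequate equivalence, and it has a complete proof system for finite-state processes. The classical laws, including RSP and fair abstraction, remain sound once ticks are made explicit. What they lack is the principle that speed does not matter, and \ax{Speed} and \ax{Squeeze} supply it.

Several ingredients come from earlier work. Bisimulations that match a designated set of infinite paths go back to Hennessy and Stirling \cite{HS85}, and were used for fair Kripke structures in \cite{ASBBS94}. Definition~\ref{df:jb} combines that idea with the coloured traces of \cite{GW96,GLT09}. Deriving an equivalence from barbs and closure properties follows \cite{MS92,HY95}; here preservation of liveness replaces the usual closure under reductions. The correspondence between just paths and timed paths with infinitely many ticks is due to Vogler \cite{Vo02} and to Corradini, Di Berardini and Vogler \cite{CDV06,CDV09}, and Theorem~\ref{thm:clock} is a variant of it.

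The first two premises of \ax{Squeeze} have the shape of Park's fixed-point induction and its dual \cite{Pa69}. Determinising within a proof system, as in Lemma~\ref{lem:incl}, is familiar from axiomatisations of trace equivalence \cite{Ra93}. The existence of the automaton $D$ is related to the fact that semantically deterministic B\"uchi automata are no more expressive than deterministic ones \cite{AK23}. Hennessy \cite{He84} studied axioms for finite delay operators in a synchronous calculus.

Our axiomatisation uses auxiliary operators, and we do not know whether they can be avoided. Theorem~\ref{thm:fa} assumes that signals are local, and we have not treated the broadcast communication of \cite{vG19}. Axiomatising the linear-time preorder of \cite{Vo02,vG23} also remains open. Our proof does not carry over to it, because Lemma~\ref{lem:bound} uses that all states reached by the same trace are equivalent.

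\end{document}
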